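\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Rex}{\mathrm{Rex}_\kappa}
\newcommand{\Pre}{\mathrm{PreMod}_\kappa}
\newcommand{\Comb}{\mathrm{Comb}_\kappa}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm L}}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\TCof}{\mathrm{TCof}}
\DeclareMathOperator{\cof}{cof}
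\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{A model category of model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hovey asked whether model categories form a model $2$-category with the Quillen equivalences as weak equivalences. For every uncountable regular cardinal $\kappa$ we construct a model structure on a presentable $(2,1)$-category whose fibrant objects are exactly the right proper $\kappa$-combinatorial model categories, and whose weak equivalences between model categories are the Quillen equivalences. No enrichment is used. With no bound on the cardinal, we show that right proper combinatorial model categories satisfy all of Quillen's axioms other than bicompleteness. The fibrations are explicit, and ordinary pullbacks along them exist and are homotopy pullbacks. A four-element example shows that right properness cannot be dropped. The main tool is a description of cell attachments as Grothendieck constructions.
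\end{abstract}

\tableofcontents

\section{Introduction}

Model categories, left Quillen functors and Quillen equivalences form a homotopy theory, and Hovey asked whether this homotopy theory comes from a model structure \cite[Problem 8.1]{Hov}. In their work on the Grothendieck construction, Harpaz and Prasma \cite{HP} introduced relative model categories and model fibrations, and suggested that such relative notions might lead to a ``model category of model categories''. They also asked whether these notions can be used to compute homotopy limits of model categories.

Taken literally, Hovey's question has a negative answer, because model categories do not admit all pullbacks \cite[\S 1.2]{Bar}. Kan complexes and quasi-categories have the same defect, and they suggest the remedy: one should look for a bicomplete category with a model structure whose \textbf{fibrant objects are the model categories}. In this paper we show that this can be done for right proper combinatorial model categories, and that it cannot be done for all combinatorial model categories.

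Fix an uncountable regular cardinal $\kappa$. A model category is \textbf{$\kappa$-combinatorial} if it is locally $\kappa$-presentable and its cofibrations and trivial cofibrations are generated by maps between $\kappa$-presentable objects. Let $\Comb$ be the $(2,1)$-category of these model categories and the left Quillen functors which preserve $\kappa$-presentable objects. Every small diagram of combinatorial model categories lies in $\Comb$ for all large $\kappa$. We will embed $\Comb$ as a full subcategory of a presentable $(2,1)$-category $\Pre$ of pre-model categories (Definition~\ref{d:pre}).

\begin{main}\label{t:A}
There is a left proper, cofibrantly generated model structure on $\Pre$ with the following properties.
\begin{enumerate}
\item The fibrant objects are exactly the right proper $\kappa$-combinatorial model categories.
\item A morphism of $\Comb$ is a weak equivalence if and only if it is a Quillen equivalence.
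\item The underlying $\infty$-category is the $\infty$-category $\PrL_\kappa$ of $\kappa$-presentable $\infty$-categories and left adjoints which preserve $\kappa$-compact objects.
\end{enumerate}
\end{main}

The cardinal makes the ambient category locally small and presentable. If one works only with the fibrant objects, it can be removed. Let $\RP$ be the $(2,1)$-category of all right proper combinatorial model categories and all left Quillen functors. In Definition~\ref{d:fib} we define \textbf{fibrations} in $\RP$ by an explicit lifting property. A \textbf{cofibration} in $\RP$ is a morphism with the left lifting property against those fibrations which are Quillen equivalences.

\begin{main}\label{t:B}
\begin{enumerate}
\item With these cofibrations and fibrations, and with the Quillen equivalences as weak equivalences, $\RP$ satisfies Quillen's two-out-of-three, retract, lifting and factorization axioms. Every object is fibrant.
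\item Pullbacks along fibrations exist in $\RP$ and are computed on underlying categories. They induce pullbacks of underlying $\infty$-categories.
\item The localization of $\RP$ at the Quillen equivalences is $\PrL$.
\end{enumerate}
\end{main}

No choice of ambient category makes all model categories fibrant.

\begin{main}\label{t:C}
Consider a full subcategory of the $(2,1)$-category of model categories, or of $\Comb$, which contains all model structures on lattices with at most four elements. It is not the category of fibrant objects of any model $(2,1)$-category whose weak equivalences between fibrant objects are the Quillen equivalences.
\end{main}

The proofs of Theorems~\ref{t:A} and~\ref{t:B} rest on two points. The first concerns the axioms. Left Quillen functors do not preserve fibrations, so fibrancy has to be expressed in terms of cofibrations and trivial cofibrations. We show that, up to a saturation condition, being a right proper model category is a single extension property of these two classes (Theorem~\ref{t:recognition}). The fibrations of Theorem~\ref{t:B} are defined by the relative form of this property, in the way that the relative model categories of \cite{HP} are defined by the relative form of Quillen's axioms.

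The second point is that this extension property can be enforced freely without changing the homotopy theory. This is delicate, since the property involves objects which are not cofibrant and so have no homotopical meaning yet. We describe each free attachment as a Grothendieck construction, and use this description to compute its effect on the underlying $\infty$-category (Proposition~\ref{p:extension}).

\subsection{Relation to other works}

The closest result is due to Barton \cite{Bar}. For a tractable symmetric monoidal model category $V$, he constructs a model $2$-category of combinatorial $V$-enriched premodel categories, with no cardinal bound. The enrichment supplies cylinder objects, the morphisms are $V$-functors, and the fibrant objects need not be model categories. His construction adapts Szumi\l o's fibration category of cofibration categories \cite{Szu}. Our generators of types (b) and (e) in \S\ref{s:cells} have counterparts in these two works, and our free problems are a variant of Szumi\l o's pseudofactorizations. Henry \cite{Hen} develops the homotopy theory of unenriched premodel categories, and we borrow his term ``core cofibration''. He has also announced semi-model structures on premodel categories, related to weak model categories. We do not use these.

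The \emph{localization} of combinatorial model categories at the Quillen equivalences was identified with $\PrL$ by Pavlov \cite{Pav}, following Dugger \cite{Dug}. The third parts of Theorems~\ref{t:A} and~\ref{t:B} are versions of his theorem, which we deduce from the model structure. Homotopy fiber products of model categories were constructed as right Bousfield localizations in \cite{Ber,GR}, where right properness also appears as a hypothesis.

Theorem~\ref{t:recognition} builds on Cisinski's approximation theorem \cite{Cis10} and on Rezk's characterization of right properness by slice categories \cite{Rez}; see also \cite[\S 6.1]{HP}. Model structures on ind-categories were constructed under different hypotheses in \cite{BS}. The Grothendieck constructions of \S\ref{s:cells} are the ``bigluing'' categories which underlie Reedy induction \cite{Shu,CM}.

\subsection{Future work}
\begin{enumerate}
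\item Is there a full model structure on the union of the categories $\Pre$ whose fibrant objects form $\RP$? The missing step is the factorization of maps with non-fibrant target.
\item Which model fibrations in the sense of \cite{HP} are fibrations in the sense of Theorem~\ref{t:B}?
\end{enumerate}

\subsection{Organization}

In \S\ref{s:prelim} we collect the results which we use from the literature. In \S\ref{s:pre} we define pre-model categories and their underlying $\infty$-categories, and prove the recognition theorem. Cell attachments are studied in \S\ref{s:cells}. Theorem~\ref{t:A} is proved in \S\ref{s:model} and Theorem~\ref{t:B} in \S\ref{s:fib}. In \S\ref{s:examples} we describe fibrant replacements and prove Theorem~\ref{t:C}.

\section{Preliminaries}\label{s:prelim}

Throughout, \textbf{compact} means $\kappa$-compact, that is, $\kappa$-presentable. We write $\C^\kappa\subseteq\C$ for the full subcategory of compact objects. A map is called compact if its domain and codomain are. A transfinite composition or cell complex is \textbf{short} if its length is less than $\kappa$.

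We regard $(2,1)$-categories as $\infty$-categories, so that limits, colimits, commutative diagrams and lifts are understood up to coherent isomorphism. A \textbf{model $(2,1)$-category} is a bicomplete $(2,1)$-category with three classes of maps satisfying Quillen's axioms in this sense (cf.\ \cite{MG}). Its factorizations are not required to be functorial. We write $\PSh$ for presheaves of spaces.

\subsection{Presentable categories}

Let $\Rex$ be the $(2,1)$-category of essentially small categories with $\kappa$-small colimits and functors preserving them. The functor $P\mapsto\widehat P=\Ind_\kappa(P)$ identifies it with the $(2,1)$-category of locally $\kappa$-presentable categories and left adjoints which preserve compact objects \cite{AR}. Colimits in $\Rex$ exist, and are computed on the categories $\widehat P$ as limits along the right adjoints. They are therefore universal for all left adjoints into locally presentable categories. Since $\kappa$ is uncountable, $P\mapsto\widehat P$ takes pullbacks to pullbacks of categories \cite[\S 2]{RR}.

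The $\infty$-category $\PrL_\kappa$ is presentable, and its inclusion in $\PrL$ is conservative and preserves colimits \cite[\S 5.5.7]{HTT}, \cite[Lemma 5.3.2.9]{HA}.

\begin{lem}\label{l:sequence}
Let $c=\colim c_\lambda$ be a $\kappa$-directed colimit in a cocomplete $\infty$-category, with $c$ and all the $c_\lambda$ compact. Then there is a sequence $\lambda_0\le\lambda_1\le\cdots$ such that $\colim_n c_{\lambda_n}\to c$ is an equivalence.
\end{lem}
\begin{proof}
Choose a section $s:c\to c_{\lambda_0}$. Given $\lambda_n$, the identity of $c_{\lambda_n}$ and the composite $c_{\lambda_n}\to c\to c_{\lambda_0}\to c_{\lambda_n}$ become homotopic in $c$, hence in some $c_{\lambda_{n+1}}$. In the resulting sequence $c\to c_{\lambda_0}\to c\to c_{\lambda_1}\to\cdots$ all the composites $c\to c$ are equivalences. So $s$ induces an equivalence $c\to\colim_n c_{\lambda_n}$, which is a section of the canonical map.
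\end{proof}

\subsection{Cell complexes}

Let $P\in\Rex$. A class of maps of $P$ is \textbf{$\kappa$-saturated} if it contains the isomorphisms and is closed under pushouts, retracts and short transfinite compositions. For a class $S$ of maps of $P$, let $\sat(S)$ be the $\kappa$-saturated class which it generates in $P$, and $\cof(S)$ the weakly saturated class which it generates in $\widehat P$. Call $X\in\widehat P$ cofibrant if $\emptyset\to X$ lies in $\cof(S)$.

\begin{lem}\label{l:fat}
\begin{enumerate}
\item Every relative $S$-cell complex $X\to Y$ in $\widehat P$ is the colimit of a $\kappa$-directed system in which all the maps $X\to Y_\lambda$ and $Y_\lambda\to Y_\mu$ are short relative $S$-cell complexes.
\item The compact members of $\cof(S)$ are the retracts, under their domain, of compact short relative $S$-cell complexes. In particular they form the class $\sat(S)$.
\end{enumerate}
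If $S$ is $\kappa$-saturated, then the following hold as well.
\begin{enumerate}
\setcounter{enumi}{2}
\item Every member of $\cof(S)$ is a relative $S$-cell complex.
\item Every member of $\cof(S)$ is a $\kappa$-filtered colimit of members of $S$.
\item Every cofibrant object is a $\kappa$-directed colimit of compact cofibrant objects along maps in $S$. Every member of $\cof(S)$ with cofibrant domain is a relative cell complex whose cells are members of $S$ with cofibrant domain.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is \cite[Theorem 4.11, Remarks 4.6 and 4.8]{MRV}, part (2) is \cite[Lemma 4.18]{MRV}, and part (3) is \cite[Proposition A.1.5.12]{HTT}.

For (4) it is enough to factor every map from a compact arrow to a member of $\cof(S)$ through a member of $S$. By (1) and (3) we may assume that the target is a short relative cell complex. It is then a pushout of a member of $S$ \cite[Corollary 4.20]{MRV}, and hence a $\kappa$-filtered colimit of compact pushouts of that member.

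The first statement of (5) follows from (1) and (3). It implies that the attaching map of a cell to a cofibrant object factors through a compact cofibrant object, which gives the second statement.
\end{proof}

\begin{thm}[{\cite[proof of Theorem 3.2, and Remark 3.8]{MR}}]\label{t:MR}
Let $u:Q\to P$ be a morphism of $\Rex$ and $S$ a class of maps of $P$. The preimage of $\cof(S)$ in $\widehat Q$ is generated, as a weakly saturated class, by its compact members.
\end{thm}

Taking $P$ to be a product, we obtain the same conclusion for finite intersections of such preimages.

\subsection{Localizations}

A \textbf{cofibration category} is a category or $\infty$-category with cofibrations and weak equivalences satisfying the duals of Brown's axioms. All its objects are cofibrant, and we require the weak equivalences to satisfy two-out-of-six.

\begin{thm}[{\cite[Th\'eor\`eme 3.19]{Cis10}, \cite[7.6.15]{Cis19}}]\label{t:approx}
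\begin{enumerate}
\item Let $F:\C\to\C'$ be a functor of ordinary cofibration categories which preserves cofibrations, trivial cofibrations, the initial object and pushouts along cofibrations. It induces an equivalence of homotopy categories if and only if it reflects weak equivalences and, for every map $FA\to T$, there are a map $A\to T'$ and weak equivalences $T\to U\leftarrow FT'$ under $FA$.
\item Let $F$ be a functor from a cofibration category $\C$ to a finitely cocomplete $\infty$-category $\D$ which preserves the initial object and pushouts along cofibrations, and inverts exactly the weak equivalences. Suppose that every map $FA\to d$ is equivalent under $FA$ to the image of a map $A\to T$. Then $F$ is the localization of $\C$ at its weak equivalences.
\end{enumerate}
\end{thm}

\begin{lem}[{\cite[1.3.6]{Hin}}]\label{l:hinich}
Let $p:\C\to\C'$ be a functor of ordinary categories. Suppose that for every $\sigma:[n]\to\C'$ the category of pairs $(\tau:[n]\to\C,\ p\tau\cong\sigma)$ is weakly contractible. Then $p$ is the $\infty$-categorical localization at the maps which it inverts.
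\end{lem}

\subsection{Model categories}

For a model category $\M$ we write $\gamma:\M\to\M_\infty$ for the localization. A \textbf{core cofibration} is a cofibration with cofibrant domain. If $\M$ is combinatorial then $\M_\infty$ is presentable, $\M^K$ presents $\Fun(K,\M_\infty)$ for every small category $K$, and homotopy colimits compute colimits in $\M_\infty$ \cite[1.3.4.22--25]{HA}.

\begin{lem}\label{l:compact}
Let $\M$ be a $\kappa$-combinatorial model category.
\begin{enumerate}
\item The functor $\gamma$ preserves $\kappa$-filtered colimits and takes compact cofibrant objects to compact objects. The $\infty$-category $\M_\infty$ is $\kappa$-presentable.
\item If $A$ is compact and cofibrant and $\gamma X$ is compact, then every map $A\to X$ factors as a compact cofibration followed by a weak equivalence.
\item The cofibrations of $\M$ are generated by the compact core cofibrations and the compact trivial cofibrations.
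\end{enumerate}
\end{lem}
\begin{proof}
(1) Fibrations and trivial fibrations are closed under $\kappa$-filtered colimits. Comparing a diagram with its projectively cofibrant replacement shows that such colimits are homotopy colimits. It follows that a $\kappa$-filtered colimit of simplicial resolutions is a simplicial resolution. For $A$ cofibrant, $\Map(\gamma A,\gamma X)$ is computed by $\Hom(A,X_\bullet)$ for any simplicial resolution $X_\bullet$ of $X$ \cite[4.4]{DK}. Hence $\gamma A$ is compact when $A$ is. The last statement follows from Lemma~\ref{l:fat}(5).

(2) We may assume that $A\to X$ is a relative cell complex. Write $X=\colim X_\lambda$ as in Lemma~\ref{l:fat}(1). By (1) and Lemma~\ref{l:sequence} there is a sequence such that $\colim_n X_{\lambda_n}\to X$ is a weak equivalence. The map $A\to\colim_n X_{\lambda_n}$ is a compact cofibration, as $\kappa$ is uncountable.

(3) Let $p:X\to Y$ be a fibration with the right lifting property against compact core cofibrations. By Lemma~\ref{l:fat}(5) it has this property against all core cofibrations. Choose a trivial fibration $q:X'\to X$ with $X'$ cofibrant, and factor $pq$ as a cofibration followed by a trivial fibration $p'$. By the retract argument $pq$ is a retract of $p'$. So $p$ is a trivial fibration.
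\end{proof}

\section{Pre-model categories}\label{s:pre}

\subsection{The ambient category}

\begin{defn}\label{d:pre}
A \textbf{pre-model category} is a category $P\in\Rex$ with three classes of maps: the \textbf{cofibrations} $\Cof$, the \textbf{trivial cofibrations} $\TCof\subseteq\Cof$ and the \textbf{marked maps} $W$. Cofibrant objects and core cofibrations are defined as usual, and $P^{\cof}$ is the full subcategory of cofibrant objects. We require the following.
\begin{enumerate}
\item The classes $\Cof$ and $\TCof$ are $\kappa$-saturated.
\item The class $\Cof$ is generated, as a $\kappa$-saturated class, by $\TCof$ and the core cofibrations.
\item The class $W$ consists of maps of $P^{\cof}$, contains the identities of $P^{\cof}$, and is closed under isomorphism of arrows.
\end{enumerate}
A morphism is a morphism of $\Rex$ which preserves the three classes. We denote the resulting $(2,1)$-category by $\Pre$.
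\end{defn}

The term is used in \cite{HP} and \cite{Bar} for related but different notions. Note that we assume no relation between $W$ and $\TCof$.

Suppose that in $P\in\Rex$ we declare some objects to be cofibrant, some maps between these objects to be cofibrations or marked, and some arbitrary maps to be trivial cofibrations. There is then a smallest pre-model structure with these properties, and we say that it is \textbf{generated} by them. To check that a morphism of $\Rex$ out of $P$ preserves the three classes, it suffices to check the generators.

For a $\kappa$-combinatorial model category $\M$, equip $\M^\kappa$ with its cofibrations and trivial cofibrations, and mark the weak equivalences between cofibrant objects. This is a pre-model category by Lemmas~\ref{l:compact}(3) and~\ref{l:fat}(2). A morphism $\M^\kappa\to\N^\kappa$ extends to a left Quillen functor, and by Ken Brown's lemma every morphism of $\Comb$ arises in this way. So $\M\mapsto\M^\kappa$ is a full embedding $\Comb\to\Pre$.

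\begin{pro}\label{p:presentable}
The $(2,1)$-category $\Pre$ is presentable. A $\kappa$-filtered colimit is computed on underlying categories, and its three classes are the unions of the essential images of the given ones. In a limit, the underlying category, the core cofibrations, the trivial cofibrations and the marked maps are computed componentwise.
\end{pro}
\begin{proof}
A colimit in $\Pre$ is the colimit in $\Rex$, with the structure generated by the images of the given structures. A $\kappa$-filtered colimit in $\Rex$ is a colimit of categories, and every $\kappa$-small diagram in it comes from some stage. The unions of the given classes therefore satisfy Definition~\ref{d:pre} already.

Consider the functors which take $P$ to its groupoid of objects, of arrows, of core cofibrations, of trivial cofibrations and of marked maps. Each is corepresented by the free object of $\Rex$ on $[0]$ or $[1]$, with a suitable generated structure. This gives the statement on limits. These functors preserve $\kappa$-filtered colimits, and by condition (2) they are jointly conservative. So $\Pre$ is locally small and cocomplete and has a conservative set of compact objects. It is therefore presentable.
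\end{proof}

\subsection{The underlying $\infty$-category}

The \textbf{distinguished colimits} in $P^{\cof}$ are the initial object, the pushouts along cofibrations and the short transfinite compositions of cofibrations.

\begin{defn}
Let $\D$ be a presentable $\infty$-category. A functor $P^{\cof}\to\D$ is \textbf{exact} if it preserves the distinguished colimits and inverts the marked maps and the trivial cofibrations of $P^{\cof}$. We write $\Ex(P,\D)$ for the space of exact functors.
\end{defn}

Exactness says that the colimit-preserving extension to $\PSh(P^{\cof})$ inverts a certain set of compact maps. Let $P_\infty\in\PrL_\kappa$ be the localization at this set, so that
$$\Map_{\PrL}(P_\infty,\D)\simeq\Ex(P,\D).$$
This defines a functor $(-)_\infty:\Pre\to\PrL_\kappa$. It preserves $\kappa$-filtered colimits by Proposition~\ref{p:presentable}.

\begin{pro}\label{p:compare}
Let $\M\in\Comb$ and $P=\M^\kappa$. Then $\gamma:P^{\cof}\to(\M_\infty)^\kappa$ is the localization at $W$, and it induces a natural equivalence $P_\infty\simeq\M_\infty$. For $A\in P^{\cof}$, every map from $\gamma A$ to a compact object is represented by a cofibration $A\to T$ of $P$.
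\end{pro}
\begin{proof}
A map out of $\gamma A$ is represented by a map from $A$ to a fibrant object, so the last statement follows from Lemma~\ref{l:compact}(2). The same lemma shows that $P^{\cof}$ is a cofibration category. Hence $\gamma$ is a localization by Theorem~\ref{t:approx}(2).

Every exact functor thus has the form $F\gamma$ for a unique $F:(\M_\infty)^\kappa\to\D$. Every span in $(\M_\infty)^\kappa$ lifts to a span of cofibrations, and $\kappa$-small coproducts in $P^{\cof}$ are built from distinguished colimits. As $\gamma$ is exact, $F\gamma$ is exact if and only if $F$ preserves $\kappa$-small colimits. Such functors $F$ correspond to left adjoints $\M_\infty\to\D$.
\end{proof}

\subsection{Recognizing right proper model categories}

The following definition makes sense in a pre-model category and in a model category.

\begin{defn}\label{d:problem}
A \textbf{problem} is a core cofibration $A\to T$. A \textbf{solution} is a commutative square as on the left below, in which $A\to T'$ and $T\sqcup_A T'\to U$ are cofibrations, and $T\to U$ and $T'\to U$ are trivial cofibrations.
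$$\xymatrix{A\ar[r]\ar[d] & T'\ar[d]^{\sim}\\ T\ar[r]^{\sim} & U}
\qquad\qquad
\xymatrix{A\ar[r]\ar[d] & T'\ar[d]^{\sim}\ar[r] & Y\ar[d]^f\\ T\ar[r]^{\sim} & U\ar[r] & Z}$$
A \textbf{problem over} $f:Y\to Z$ is a problem together with a map of arrows from $A\to T$ to $f$. A solution of it must include a factorization of this map through $T'\to U$, as on the right. A problem over a trivial cofibration is called \textbf{anchored}, and a problem with no $f$ is called \textbf{free}.
\end{defn}

A pre-model category $P$ is \textbf{saturated} if every map of $P^{\cof}$ which is inverted in $P_\infty$ is marked, and every core cofibration which is inverted in $P_\infty$ is a trivial cofibration.

\begin{thm}\label{t:recognition}
A pre-model category $P$ is equivalent to $\M^\kappa$ for a right proper $\kappa$-combinatorial model category $\M$ if and only if $P$ is saturated and every anchored problem in $P$ has a solution.
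\end{thm}
\begin{proof}
Let $P=\M^\kappa$ with $\M$ right proper. It is saturated by Proposition~\ref{p:compare}. Given a problem over a trivial cofibration $Y\to Z$, factor $T\to Z$ in $\M$ as a trivial cofibration $T\to\widetilde T$ followed by a fibration. By right properness $Y\times_Z\widetilde T\to\widetilde T$ is a weak equivalence, so both objects are compact in $\M_\infty$. Two applications of Lemma~\ref{l:compact}(2) give factorizations
$$A\to T'\overset{\sim}{\to}Y\times_Z\widetilde T,\qquad T\sqcup_AT'\to U\overset{\sim}{\to}\widetilde T,$$
and these form a solution in $P$.

We prove the converse in four steps.

\textbf{The category $P^{\cof}$ is a cofibration category.} By saturation, $W$ is the class of maps inverted in $P_\infty$, and a core cofibration is marked if and only if it is a trivial cofibration. So only the factorization axiom needs proof. For $T$ cofibrant, solve the problem $\emptyset\to T$ over the identity of $T$, and put $C=U\sqcup_{T'}U$. Then $T\sqcup T\to C$ is a cofibration, and the two maps $T\to C$ are trivial cofibrations with a common retraction. Using these cylinders to form mapping cylinders, we factor every map of $P^{\cof}$ as a cofibration followed by a retraction of a trivial cofibration.

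\textbf{Weak equivalences in $\widehat P$.} Call a map $f:Y\to Z$ of $\widehat P$ a weak equivalence if every problem of $P$ over $f$ has a solution with $T',U\in P$. This class is closed under retracts.

Let $A\to T$ be an arbitrary map of $P^{\cof}$ over $f$. By a \emph{weak solution} we mean a diagram as in Definition~\ref{d:problem} where we ask only that $T',U\in P^{\cof}$ and that $T\to U$ and $T'\to U$ be marked. If $A\to T$ is a cofibration, a weak solution yields a solution, by factoring first $A\to T'$ and then the map from the pushout to $U$. Conversely, suppose that $f$ is a weak equivalence. Factor $A\to T$ as a cofibration $A\to T_1$ followed by a marked map, and let $(T',U)$ solve the problem $A\to T_1$. Then $(T',U\sqcup_{T_1}T)$ is a weak solution for $A\to T$.

The slices $P^{\cof}_{/Y}$ and $P^{\cof}_{/Z}$ are cofibration categories. By the previous paragraph and Theorem~\ref{t:approx}(1), $f$ is a weak equivalence if and only if $P^{\cof}_{/Y}\to P^{\cof}_{/Z}$ induces an equivalence of homotopy categories. Hence the weak equivalences satisfy two-out-of-three.

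\textbf{The model structure.} We apply Kan's recognition theorem \cite[Theorem 2.1.19]{Hov} with generating classes $\Cof$ and $\TCof$. Three conditions remain to be checked.
\begin{itemize}
\item Every member of $\cof(\TCof)$ is a weak equivalence. Indeed, by Lemma~\ref{l:fat}(4) a problem over it factors through an anchored problem in $P$.
\item If $f$ has the right lifting property against $\Cof$, then it is a weak equivalence. Indeed, a lift $T\to Y$ gives a weak solution with $T'=U=T$.
\item If $f$ is a weak equivalence with the right lifting property against $\TCof$, then it has this property against $\Cof$. By Definition~\ref{d:pre}(2) it suffices to treat a core cofibration $A\to T$ over $f$. Choose a solution. As $T'\to U$ is a trivial cofibration there is a lift $U\to Y$, and we restrict it to $T$.
\end{itemize}
We obtain a $\kappa$-combinatorial model structure on $\widehat P$. By Lemma~\ref{l:fat}(2) its compact cofibrations and compact trivial cofibrations are $\Cof$ and $\TCof$. Its weak equivalences agree with $W$ on $P^{\cof}$: the two classes agree on cofibrations and satisfy two-out-of-three, and we have the mapping cylinder factorization.

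\textbf{Right properness.} Let $f:Y\to Z$ be a weak equivalence and $Z'\to Z$ a fibration. Given a problem over $Y\times_ZZ'\to Z'$, solve it over $f$. Since $T\to U$ is a trivial cofibration, the map $U\to Z$ lifts to a map $U\to Z'$ extending $T\to Z'$. This determines $T'\to Y\times_ZZ'$, and solves the original problem.
\end{proof}

\section{Attaching cells}\label{s:cells}

We will consider the following types of \textbf{data} in a pre-model category $P$. Each comes with a notion of \textbf{filler}.
\begin{enumerate}
\item[(a)] A diagram $D:K\to P^{\cof}$ indexed by a finite poset. A filler is a natural transformation $D\to E$ with $E:K\to P^{\cof}$.
\item[(b)] A cofibrant object $A$. A filler is a cofibration $A\to E$.
\item[(c)] A map $A\to Y$ with $A$ cofibrant and $Y$ arbitrary. A filler is a factorization $A\to E\to Y$ whose first map is a cofibration.
\item[(d)] A map $f$ of $P^{\cof}$. It has a unique filler if $f$ is marked, and none otherwise.
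\item[(e)] A core cofibration $f$. It has a unique filler if $f$ is a trivial cofibration, and none otherwise.
\item[(s)] A free or anchored problem. A filler is a solution.
\end{enumerate}
For a datum $x$, the \textbf{attachment} $P\to P[x]$ is the universal morphism equipped with a filler for the image of $x$. For types (d) and (e) we simply enlarge $W$ or $\TCof$. An attachment of type (s) is a composite of four others: we adjoin $T'$ and $U$ by attachments of type (b) in the free case and (c) in the anchored case, and then make two attachments of type (e). We now construct the remaining types.

\subsection{Attachments as Grothendieck constructions}

\begin{defn}
A morphism $i:P\to Q$ of pre-model categories is \textbf{split} if it is fully faithful and has a right adjoint $r$ which preserves $\kappa$-small colimits and cofibrations.
\end{defn}

Attachments of types (d) and (e) are split, with $r$ the identity functor. Let $x$ be of type (a), (b) or (c). In the last two cases let $K$ be a point and $D=A$. For $X\in\widehat P$ define presheaves of sets on $K$ by
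$$HX=\Hom(D(-),X),\qquad GX=\begin{cases}\Hom(Y,X)&\text{in case (c),}\\ \emptyset&\text{otherwise.}\end{cases}$$
There is a natural map $GX\to HX$. Let $\mathcal{F}(X)$ be the category of factorizations $GX\to S\to HX$ of this map. It is functorial in $X$ by pushout along $GX\to GX'$, so we may form the Grothendieck construction $\int_{\widehat P}\mathcal{F}$. Its objects are the pairs $(X,S)$. The projection $r(X,S)=X$ has a fully faithful left adjoint $iX=(X,GX)$.

For $k\in K$ let $y_k$ be the representable presheaf, and put
$$E(k)=(Dk,\ GDk\sqcup y_k),$$
where $y_k\to HDk$ classifies the identity. Then $\Hom(E(k),(X,S))=S(k)$. The structure maps of $S$ are corepresented by maps $iD\to E$ and, in case (c), $E\to iY$.

\begin{lem}\label{l:glue}
\begin{enumerate}
\item The category $\int_{\widehat P}\mathcal{F}$ is locally $\kappa$-presentable. A left adjoint from it to a locally presentable category is the same as a left adjoint $L$ on $\widehat P$, together with a $K$-diagram under $LD$ in cases (a) and (b), or a factorization of $LA\to LY$ in case (c).
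\item The attachment $P[x]$ is its category of compact objects. The structure is generated by that of $P$ and by the cofibrations $\emptyset\to E(k)$ in case (a), or $iA\to E$ in cases (b) and (c). The morphism $i:P\to P[x]$ is split.
\item For every cofibration $(X,S)\to(X',S')$ of $P[x]$, the map $S\sqcup_{GX}GX'\to S'$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
The colimit of a diagram $(X_j,S_j)$ is $(X,S)$, where
\begin{equation}\label{e:colim}
X=\colim X_j,\qquad S=GX\sqcup_{\colim GX_j}\colim S_j
\end{equation}
(cf.\ \cite[\S 2.4]{HP}). Since $G$ preserves $\kappa$-filtered colimits, the objects $E(k)$ and $iX$ for $X\in P$ are compact. They jointly detect isomorphisms. So the category is locally $\kappa$-presentable, and these objects generate its compact objects under $\kappa$-small colimits.

A functor $n\mapsto(Rn,S_n)$ from a locally presentable category is a right adjoint exactly when mapping into it from each generator gives a corepresentable functor. This means that $R$ has a left adjoint $L$, and that $S_n=\Hom(c(-),n)$ for a $K$-diagram $c$. By the Yoneda lemma the maps $GRn\to S_n\to HRn$ amount to $LD\to c$ and, in case (c), $c\to LY$. This proves (1), and with it the description of $P[x]$.

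The functor $r$ preserves colimits. It takes the generating objects to compact objects and the generating cofibrations to cofibrations, so $i$ is split. Finally, the maps satisfying the condition in (3) form a $\kappa$-saturated class by \eqref{e:colim}, and this class contains the generating cofibrations.
\end{proof}

\subsection{The effect on the underlying $\infty$-category}

In this subsection $\D$ is a presentable $\infty$-category.

\begin{lem}\label{l:generate}
Let $i_\alpha:P_\alpha\to Q$ be a nonempty family of split morphisms. Suppose that the structure of $Q$ is generated by their images and by a set $\Sigma$ of core cofibrations. Let $\B\subseteq Q^{\cof}$ be the full subcategory spanned by the categories $i_\alpha P_\alpha^{\cof}$ and by the domains and codomains of the members of $\Sigma$. Call $F:\B\to\D$ \emph{admissible} if every $Fi_\alpha$ is exact.

Assume that the left Kan extension of every admissible functor to $Q^{\cof}$ preserves distinguished colimits. Then restriction identifies $\Ex(Q,\D)$ with the space of admissible functors.
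\end{lem}
\begin{proof}
Let $f:C\to C'$ be a (trivial) cofibration of $P_\alpha$, and let $X\in Q^{\cof}$. Any map $i_\alpha C\to X$ factors through $i_\alpha r_\alpha X$, and $r_\alpha X$ is cofibrant. So a pushout of $i_\alpha f$ with domain $X$ is also a pushout of the image of a \emph{core} (trivial) cofibration of $P_\alpha$.

Combined with Lemma~\ref{l:fat}(2), this has two consequences. First, a functor on $Q^{\cof}$ which preserves distinguished colimits and is admissible on $\B$ inverts all trivial cofibrations of $Q^{\cof}$, and so is exact. Hence the left Kan extensions of admissible functors are exact. Second, $\B$ generates $Q^{\cof}$ under distinguished colimits and retracts. So for every exact functor, the counit map from the left Kan extension of its restriction is an equivalence.
\end{proof}

\begin{pro}\label{p:chain}
Let $(P_\alpha)_{\alpha<\mu}$ be a chain of split morphisms indexed by a limit ordinal, with colimit $Q$. Then each $i_\alpha:P_\alpha\to Q$ is split, and $Q_\infty\simeq\colim(P_\alpha)_\infty$.
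\end{pro}
\begin{proof}
The category $\widehat Q$ is the limit of the categories $\widehat P_\alpha$ along the right adjoints. These preserve colimits, so the projections $r_\alpha$ do too. Since the transition functors $i_{\alpha\beta}$ are fully faithful, the left adjoint of $r_\alpha$ is $i_\alpha X=(i_{\alpha\beta}X)_{\beta\geq\alpha}$, and it is fully faithful. Each $r_\alpha i_\beta$ is a transition functor or the right adjoint of one. It follows that $r_\alpha$ preserves compact objects and cofibrations. So $i_\alpha$ is split.

Apply Lemma~\ref{l:generate} with $\Sigma$ empty, so that $\B=\colim P_\alpha^{\cof}$. For $X\in Q^{\cof}$, the presheaf $\Hom(-,X)$ on $\B$ is the filtered colimit of the presheaves represented by the objects $i_\alpha r_\alpha X$. The left Kan extension of an admissible $F$ is therefore $X\mapsto\colim_\alpha F(i_\alpha r_\alpha X)$, which preserves distinguished colimits. Hence $\Ex(Q,\D)\simeq\lim\Ex(P_\alpha,\D)$.
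\end{proof}

For an exact functor $F:P^{\cof}\to\D$, let $F^+:P\to\D$ be its right Kan extension:
$$F^+(Y)=\lim_{Y\to T,\ T\in P^{\cof}}F(T).$$
This functor is how we control objects which are not cofibrant.

\begin{lem}\label{l:plus}
\begin{enumerate}
\item The functor $F^+$ inverts every trivial cofibration of $P$.
\item If $i:P\to Q$ is split and $F_1$ is an exact extension of $F$ to $Q$, then $F_1^+\circ i\simeq F^+$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the fact that restriction along a left adjoint does not change limits.

(1) Let $Y\to Z$ be a trivial cofibration. The restriction functor $P^{\cof}_{Z/}\to P^{\cof}_{Y/}$ has the left adjoint $T\mapsto T\sqcup_YZ$. This identifies $F^+(Y)\to F^+(Z)$ with the limit over $P^{\cof}_{Y/}$ of the maps $F(T)\to F(T\sqcup_YZ)$, which are equivalences.

(2) The functor $P^{\cof}_{Y/}\to Q^{\cof}_{iY/}$ has a right adjoint, induced by $r$.
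\end{proof}

\begin{pro}\label{p:extension}
Let $x$ be a datum in $P$ and let $F\in\Ex(P,\D)$. Evaluation on the universal filler identifies the space of exact extensions of $F$ to $P[x]$ as follows.
\begin{itemize}
\item For types (a) and (b), it is the space of diagrams $c:K\to\D$ equipped with a map $FD\to c$.
\item For type (c), it is the space of factorizations $FA\to c\to F^+(Y)$ of the canonical map.
\item For types (d) and (e), it is contractible if $F$ inverts $f$, and empty otherwise.
\item For type (s), it is contractible.
\end{itemize}
\end{pro}
\begin{proof}
Type (d) is clear. For type (e), by Lemma~\ref{l:fat}(2) every trivial cofibration of $P[x]^{\cof}$ is a retract of a short transfinite composition of pushouts of $f$ and of trivial cofibrations of $P^{\cof}$. So it is inverted by $F$ if $f$ is.

For types (a), (b) and (c), let $\B\subseteq P[x]^{\cof}$ be spanned by $iP^{\cof}$ and the objects $E(k)$.

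\textbf{Reduction to $\B$.} We verify the hypothesis of Lemma~\ref{l:generate}. Let $\nu:P[x]^{\cof}\to\PSh(\B)$ be the restricted Yoneda functor, and let $(X,S)=\colim(X_j,S_j)$ be a distinguished colimit. We claim that the square on the left is a pushout in $\PSh(\B)$.
$$\xymatrix@C=1.2pc{\colim\nu(iX_j)\ar[r]\ar[d] & \colim\nu(X_j,S_j)\ar[d]\\ \nu(iX)\ar[r] & \nu(X,S)}
\qquad
\xymatrix@C=1.2pc{\hocolim GX_j\ar[r]\ar[d] & \hocolim S_j\ar[d]\\ GX\ar[r] & S}$$
On $iP^{\cof}$ its horizontal maps are equivalences. On the objects $E(k)$ it becomes the square on the right.

By Lemma~\ref{l:glue}(3) each $GX_j\to S_j$ is injective, so $S'_j=GX\sqcup_{GX_j}S_j$ is a homotopy pushout. We must therefore show that $S$ is the homotopy colimit of the $S'_j$ under $GX$. It is their ordinary colimit under $GX$ by \eqref{e:colim}. This settles the cases of the empty diagram and of a chain. In the case of a pushout, one leg of the span $S'_j$ is injective by Lemma~\ref{l:glue}(3), so the pushout is again a homotopy pushout. This proves the claim.

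The left Kan extension of an admissible functor is the composite of $\nu$ with the colimit-preserving extension $\PSh(\B)\to\D$. The latter inverts the left vertical map of the left square, because $X=\colim X_j$ is a distinguished colimit in $P^{\cof}$. It therefore inverts the right vertical map. By Lemma~\ref{l:generate}, exact extensions of $F$ to $P[x]$ are the same as arbitrary extensions of $F$ to $\B$.

\textbf{Extensions to $\B$.} Let $\overline G,\overline H:\PSh(P^{\cof})\to\PSh(K)$ be the colimit-preserving extensions of $G$ and $H$. Thus $\overline HV=V\circ D$, and in case (c) we have $\overline GV=\colim_{Y\to T}V(T)$. Let $\E$ be the $\infty$-category of presheaves $V\in\PSh(P^{\cof})$ equipped with a factorization $\overline GV\to S\to\overline HV$ of the canonical map. Colimits in $\E$ are computed on $V$ and $S$ separately.

The Yoneda embedding of $P^{\cof}$ induces a full embedding $\B\to\E$. The objects of $\B$ corepresent the functors $V(T)$ and $S(k)$, which preserve colimits and are jointly conservative. Hence $\E\simeq\PSh(\B)$ \cite[Corollary 5.1.6.11]{HTT}.

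A functor $\B\to\D$ is the same as a functor $\D\to\PSh(\B)$ whose components are corepresentable. An extension of $F$ is therefore a diagram $c:K\to\D$ together with a factorization
$$\overline G\,\Map(F(-),d)\to\Map(c(-),d)\to\Map(FD(-),d),$$
natural in $d$. The Yoneda lemma gives the stated descriptions.

\textbf{Type (s).} Consider a problem $A\to T$ over a trivial cofibration $Y\to Z$. We apply case (c) twice, using Lemma~\ref{l:plus}(2) the second time, and then case (e) twice. An extension of $F$ then consists of factorizations
$$FA\to t'\to F^+(Y),\qquad FT\sqcup_{FA}t'\to u\to F^+(Z)$$
such that $FT\to u$ and $t'\to u$ are equivalences. Here $t'\to F^+(Z)$ is the composite through $F^+(Y)$. By Lemma~\ref{l:plus}(1) the map $F^+(Y)\to F^+(Z)$ is an equivalence. So an extension is a cospan of equivalences $FT\to u\leftarrow t'$, starting at the given object $FT$, in the $\infty$-category of factorizations of $FA\to F^+(Z)$. The space of such cospans is contractible. For a free problem the same argument applies in $\D_{FA/}$.
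\end{proof}

\section{The model structure}\label{s:model}

Each type of datum is a finite diagram of a fixed shape, with some of its objects and arrows in prescribed classes. Here we count each poset $K$ in (a), and each of the two cases of (s), as a separate type. As in Proposition~\ref{p:presentable}, there is a universal datum $x$ of each type, lying in a pre-model category $\mathbb A$.

\begin{defn}\label{d:model}
Let $I$ be the set of the morphisms $\mathbb A\to\mathbb A[x]$ of types (a), (b), (d), (e) and (s). Call a morphism of $\Pre$
\begin{enumerate}
\item a \textbf{weak equivalence} if $(-)_\infty$ takes it to an equivalence;
\item a \textbf{cofibration} if it is a retract of a relative $I$-cell complex;
\item a \textbf{fibration} if it has the right lifting property against all cofibrations which are weak equivalences.
\end{enumerate}
\end{defn}

The pushouts of members of $I$ are the attachments of these five types. A morphism is $I$-injective when, for every datum of these types, every filler of its image lifts to a filler of the datum.

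\begin{rem}
Type (c) is excluded because $F^+(Y)$ depends on the whole of $P$ and not only on the datum. Type (a) is needed when the target has no cylinder objects, in step (2) below.
\end{rem}

We now prove Theorem~\ref{t:A}. Its second part follows from Proposition~\ref{p:compare}. We divide the rest of the proof into five claims.

\begin{enumerate}
\item \textbf{The functor $(-)_\infty$ preserves pushouts along cofibrations and transfinite compositions of relative $I$-cell complexes.}
\begin{proof}
By Lemma~\ref{l:glue} and Proposition~\ref{p:chain}, relative $I$-cell complexes are split and their transfinite compositions are preserved. Let $P\to P'$ take a datum $x$, not of type (c), to $x'$. By Proposition~\ref{p:extension} the square
$$\xymatrix{\Ex(P'[x'],\D)\ar[r]\ar[d] & \Ex(P[x],\D)\ar[d]\\ \Ex(P',\D)\ar[r] & \Ex(P,\D)}$$
induces equivalences on vertical fibers. So pushouts along $P\to P[x]$ are preserved. The general case follows by transfinite composition and retracts.
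\end{proof}

\item \textbf{Every $I$-injective morphism $p:P\to Q$ is a weak equivalence.}
\begin{proof}
Let $\sigma:[n]\to Q^{\cof}$, and let $R$ be the category of its lifts to $P^{\cof}$, as in Lemma~\ref{l:hinich}. Lifting the filler $\emptyset\to\sigma$ of type (a) gives an object $\tau\in R$.

Let $K$ be a finite poset. A functor $K\to R$ and the constant functor at $\tau$ give two diagrams $D_1,D_2:K\times[n]\to P^{\cof}$ lying over $\sigma\circ\mathrm{pr}$. The fold map $p(D_1\sqcup D_2)\to\sigma\circ\mathrm{pr}$ is a filler of type (a). Lifting it gives natural transformations $D_1\to E\leftarrow D_2$ of functors $K\to R$. So every functor from a finite poset to $R$ is null-homotopic. By subdivision, every map from a sphere to the nerve of $R$ is represented by such a functor. Hence $R$ is weakly contractible, and $P^{\cof}\to Q^{\cof}$ is the localization at the maps which it inverts.

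These maps are marked, by lifting for type (d). Every exact functor on $P^{\cof}$ thus has the form $Fp$ for a unique $F$, and it remains to show that $F$ is exact. Objects and arrows of $Q^{\cof}$ lift by (a), and cofibrations lift by (b), in each case starting from any lift of the domain. So every distinguished colimit lifts to a distinguished colimit. Marked maps lift to marked maps by (d), and trivial cofibrations of $Q^{\cof}$ lift to trivial cofibrations by (e). Hence $F$ is exact.
\end{proof}

\item \textbf{Definition~\ref{d:model} gives a left proper, cofibrantly generated model structure.}
\begin{proof}
We follow the proof of Smith's theorem \cite{Bek}. The small object argument is available in any presentable $\infty$-category \cite[Proposition 1.4.7]{DAGX}. The weak equivalences satisfy two-out-of-three and are closed under retracts. Since $(-)_\infty$ is an accessible functor, they form an accessible, accessibly embedded subcategory of the arrow category. So there is a set $W_0$ of weak equivalences such that every square from a member of $I$ to a weak equivalence factors through a member of $W_0$.

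For each square from a member $\mathbb A\to\mathbb A[x]$ of $I$ to a member $P\to Q$ of $W_0$, factor $P[x]\to Q$ as a relative $I$-cell complex $P[x]\to Q'$ followed by an $I$-injective map. Let $J$ be the set of the resulting maps $P\to Q'$. They are relative $I$-cell complexes, and they are weak equivalences by (2). By (1), all relative $J$-cell complexes are weak equivalences.

By construction, every square from a member of $I$ to a weak equivalence factors through a member of $J$. So a $J$-injective weak equivalence is $I$-injective, and the converse holds by (2). Factor a cofibration which is a weak equivalence as a relative $J$-cell complex followed by a $J$-injective map. The second map is then $I$-injective, so the given cofibration is a retract of the first. Hence the fibrations are the $J$-injective maps, and the axioms follow. Left properness follows from (1).
\end{proof}

\item \textbf{The fibrant objects are the right proper $\kappa$-combinatorial model categories.}
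\begin{proof}
Let $P$ be fibrant. Let $x$ be a problem, or a datum of type (d) or (e) whose map is inverted in $P_\infty$. By Proposition~\ref{p:extension} the cofibration $P\to P[x]$ is a weak equivalence. It therefore has a retraction, and so $x$ has a filler. Theorem~\ref{t:recognition} now applies.

Conversely, let $\M\in\Comb$ be right proper. Let $P\to Q$ be a member of $J$, written as a transfinite composition of attachments $P_\alpha\to P_{\alpha+1}$, and let $L:P\to\M^\kappa$ be a morphism. Since $P_\infty\simeq Q_\infty$, the functor $L_\infty$ extends to a morphism $\Phi:Q_\infty\to\M_\infty$ of $\PrL_\kappa$. Let $Z_\alpha$ be the fiber of
$$\Map(P_\alpha,\M^\kappa)\to\Ex(P_\alpha,\M_\infty)$$
over the restriction of $\Phi$. At limit ordinals $Z_\alpha=\lim_{\beta<\alpha}Z_\beta$, by (1). To extend $L$ it thus suffices to show that each $Z_{\alpha+1}\to Z_\alpha$ is surjective on components. That is, we must realize by a filler in $\M^\kappa$ each of the extensions listed in Proposition~\ref{p:extension} which has compact values.

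For type (s) the extension is unique, and a filler exists by Theorem~\ref{t:recognition}. (A free problem $A\to T$ can be regarded as a problem over the identity of $T$.) For types (d) and (e) we use that $\M^\kappa$ is saturated, and for type (b) we use Proposition~\ref{p:compare}.

For type (a) we are given a diagram $D$ of compact cofibrant objects and a map $\gamma D\to c$, with each $c(k)$ compact. The diagram $D$ is cofibrant in the injective model structure on $\M^K$, so the map is represented by $D\to X$ with $X$ fibrant and cofibrant in that structure. We construct $D\to E\to X$ by induction on $k\in K$, with $E(k)$ compact and cofibrant and $E(k)\to X(k)$ a weak equivalence. The object
$$D(k)\sqcup_{\colim_{l<k}D(l)}\colim_{l<k}E(l)$$
is compact. By Lemma~\ref{l:fat}(5) its map to $X(k)$ factors through a compact cofibrant object $B$. Applying Lemma~\ref{l:compact}(2) to $B\to X(k)$ gives $E(k)$.
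\end{proof}

\item \textbf{The functor $(-)_\infty:\Pre\to\PrL_\kappa$ is the localization at the weak equivalences.}
\begin{proof}
Let $\Phi:P_\infty\to\D$ be a morphism of $\PrL_\kappa$. We build a continuous chain $(P_\alpha)_{\alpha\le\kappa}$ of relative $I$-cell complexes starting at $P$, and extend $\Phi$ along it by Proposition~\ref{p:extension}. To pass from $P_\alpha$ to $P_{\alpha+1}$ we make the following attachments: one of type (b) for each $A\in P_\alpha^{\cof}$ and each equivalence class of maps from $\Phi A$ to a compact object; those of types (d) and (e) for all the data inverted by $\Phi$; and those of type (s) for all problems.

Let $Q=P_\kappa$. Every datum in $Q$ comes from an earlier stage. So $Q$ has solutions to all problems, its marked maps are those inverted by $\Phi$, and it is saturated. By Theorem~\ref{t:recognition} and Proposition~\ref{p:compare}, $(Q_\infty)^\kappa$ is the localization of $Q^{\cof}$ at $W$. By Theorem~\ref{t:approx}(2), so is $\D^\kappa$. Hence $Q_\infty\simeq\D$ under $P_\infty$.

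Together with (1), this verifies the hypotheses of Theorem~\ref{t:approx}(2) for the functor $(-)_\infty$ on the cofibrant objects of $\Pre$. The full subcategories of cofibrant objects and of fibrant objects have the same localization as $\Pre$ \cite[Theorem 7.5.18]{Cis19}.
\end{proof}
\end{enumerate}

\section{Fibrations of model categories}\label{s:fib}

In this section we remove the cardinal and prove Theorem~\ref{t:B}.

\begin{defn}\label{d:fib}
A left Quillen functor, or a morphism of pre-model categories, \textbf{lifts solutions} if for every free or anchored problem in its source, every solution of the image problem is isomorphic to the image of a solution. A \textbf{fibration} in $\RP$ is a left Quillen functor which lifts solutions.
\end{defn}

We do not claim that these agree with the fibrations of Definition~\ref{d:model}. The key fact is that the present notion can be tested on compact objects.

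\begin{lem}\label{l:size}
A morphism $p:\M\to\N$ of $\Comb$ lifts solutions if and only if $\M^\kappa\to\N^\kappa$ does.
\end{lem}
\begin{proof}
Let $\Sq(\M)$ be the category of commutative squares $\eta=(A,T,T',U)$ in $\M$. Call a map $\eta\to\eta_1$ a cofibration if it is a projective (that is, Reedy) cofibration and the maps
$$U\sqcup_TT_1\to U_1,\qquad U\sqcup_{T'}T'_1\to U_1$$
are trivial cofibrations. The cofibrant objects are then the solved free problems. Let
$$q:\Sq(\M)\to\Y=\M^{[1]}\times_{\N^{[1]}}\Sq(\N)$$
take $\eta$ to $(A\to T,\ p\eta)$. Call a map of $\Y$ a cofibration if its components are a projective cofibration and a cofibration.

Both categories are locally $\kappa$-presentable, with compactness detected componentwise. The functor $q$ preserves colimits, compact objects and cofibrations. Both classes of cofibrations are generated by their compact members. This follows from Theorem~\ref{t:MR}, since the same is true of projective cofibrations, and of the maps of arrows $(T\to U)\to(T_1\to U_1)$ for which $T\to T_1$ is a cofibration and $U\sqcup_TT_1\to U_1$ is a trivial cofibration.

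We treat problems over a trivial cofibration $j:Y\to Z$; for free problems, omit all mention of $j$. Put $\underline j=(Y,Z,Y,Z)\in\Sq(\M)$. To lift solutions is to lift cofibrant objects over $q\underline j$ to cofibrant objects over $\underline j$.

Suppose that $p$ lifts solutions, and let $\xi$ be a compact cofibrant object over $q\underline j$. Choose a lift $\eta$ and write $\eta=\colim\eta_\lambda$ as in Lemma~\ref{l:fat}(5). By Lemma~\ref{l:sequence} there is a sequence with $\colim_nq\eta_{\lambda_n}\cong\xi$. Then $\colim_n\eta_{\lambda_n}$ is a compact lift.

Conversely, suppose that $\M^\kappa\to\N^\kappa$ lifts solutions. We show that for $\eta$ cofibrant over $\underline j$, every cofibration $q\eta\to\xi$ over $q\underline j$ lifts to a cofibration $\eta\to\eta_1$ over $\underline j$. The case $\eta=\emptyset$ is what we need.

By Lemma~\ref{l:fat}(3) we may assume that $q\eta\to\xi$ is a pushout of a compact cofibration. By Lemma~\ref{l:fat}(5) it is then a pushout of a compact cofibration $q\eta_0\to\xi_0$, for some map $\eta_0\to\eta$ with $\eta_0$ compact and cofibrant. By Lemma~\ref{l:fat}(4) the maps $\eta_0\to\underline j$ and $\xi_0\to q\underline j$ factor compatibly through a compact trivial cofibration. A lift of $q\eta_0\to\xi_0$ can be pushed out along $\eta_0\to\eta$. We may therefore assume that $\eta$, $\xi$ and $j$ are compact.

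Write $\xi=(A_1\to T_1;\ T'_1,U_1)$, with $T_1',U_1\in\N$. The map
$$A^+=T'\sqcup_AA_1\longrightarrow T^+=U\sqcup_TT_1$$
is a pushout of $T'\to U$ followed by a pushout of $T\sqcup_AA_1\to T_1$. It is thus a compact problem over $j$. The maps $pA^+\to T_1'$ and $pT^+\sqcup_{pA^+}T'_1\to U_1$ are relative latching maps of $q\eta\to\xi$, and the maps $pT^+\to U_1$ and $T_1'\to U_1$ are trivial cofibrations. So $(T'_1,U_1)$ solves the image of this problem.

Lift it to a solution $(\widetilde T'_1,\widetilde U_1)$ and put $\eta_1=(A_1,T_1,\widetilde T'_1,\widetilde U_1)$. Then $\eta\to\eta_1$ is a projective cofibration, and $T^+\to\widetilde U_1$ is a trivial cofibration. The map $U\sqcup_{T'}\widetilde T'_1\to\widetilde U_1$ is a cofibration, and it is a weak equivalence by two-out-of-three. So $\eta\to\eta_1$ is the required lift.
\end{proof}

\begin{lem}\label{l:trivfib}
A fibration $p:\M\to\N$ in $\RP$ which is a Quillen equivalence lifts fillers of types (b), (d), (e) and (s).
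\end{lem}
\begin{proof}
Type (s) holds by definition. Types (d) and (e) hold because $p$ reflects weak equivalences between cofibrant objects. Let $pA\to B$ be a cofibration with $A$ cofibrant. Theorem~\ref{t:approx}(1) gives $A\to T$ and weak equivalences $pT\to U\leftarrow B$ under $pA$. After factoring, we may assume that $A\to T$ and $pT\sqcup_{pA}B\to U$ are cofibrations. Then $(B,U)$ solves the image of the free problem $A\to T$, and lifting this solution lifts $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
(1) The two-out-of-three and retract axioms are clear. Every object is fibrant by Theorem~\ref{t:recognition} and Lemma~\ref{l:size}.

Let $f:\M\to\N$ be a morphism of $\RP$, and choose $\kappa$ such that it lies in $\Comb$. We construct two factorizations $\M^\kappa\to Q\to\N^\kappa$. In each, $Q$ is the colimit of a continuous chain $(Q_\alpha)_{\alpha<\kappa}$ over $\N^\kappa$. At each successor step we make an attachment of type (s) for every problem in $Q_\alpha$ and every isomorphism class of solutions of its image. We also make the following attachments.
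\begin{enumerate}[(i)]
\item For the first factorization: those of types (d) and (e) for all the data inverted in $(Q_\alpha)_\infty$.
\item For the second: those of types (b), (d) and (e), one for every datum and every isomorphism class of fillers of its image.
\end{enumerate}

In both cases $Q\to\N^\kappa$ lifts solutions, so every anchored problem in $Q$ has a solution. In case (i) every $Q_\alpha\to Q$ is a weak equivalence by Propositions~\ref{p:chain} and~\ref{p:extension}, so $Q$ is saturated. In case (ii) a map inverted in $Q_\infty$ is inverted in $\N_\infty$, so $Q$ is saturated again. By Theorem~\ref{t:recognition} and Lemma~\ref{l:size} we obtain factorizations $\M\to\widehat Q\to\N$ in $\RP$ whose second map is a fibration. In case (i) the first map is a Quillen equivalence. In case (ii) the second map is one, by Proposition~\ref{p:compare} and Theorem~\ref{t:approx}(2) applied to $Q^{\cof}\to(\N_\infty)^\kappa$.

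The universal properties of attachments and of colimits hold for all left adjoints, whether or not they preserve compact objects (Lemma~\ref{l:glue}(1)). So a lifting problem for $\M\to\widehat Q$ against $p:\M'\to\N'$ can be solved one attachment at a time. In case (ii) this is possible whenever $p$ is a fibration and a Quillen equivalence, by Lemma~\ref{l:trivfib}. In case (i) it is possible for every fibration $p$: a partial lift gives an exact functor $Q_\alpha^{\cof}\to\M'_\infty$, so it takes the maps inverted in $(Q_\alpha)_\infty$ to weak equivalences. This proves the factorization axiom.

One half of the lifting axiom holds by definition. For the other, apply the first factorization to a cofibration $f$ which is a Quillen equivalence. Then $\widehat Q\to\N$ is a fibration and a Quillen equivalence, so $f$ is a retract of $\M\to\widehat Q$. Hence $f$ lifts against all fibrations.

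(2) Let $p:\M\to\N$ be a fibration and $g:\N'\to\N$ any morphism. Choose $\kappa$ such that both lie in $\Comb$. Let $Q$ be their pullback in $\Pre$, so that $\E=\widehat Q$ is the category $\M\times_\N\N'$. By Proposition~\ref{p:presentable} and Lemma~\ref{l:size}, the projection $Q\to(\N')^\kappa$ lifts solutions, so anchored problems in $Q$ have solutions. A map inverted in $Q_\infty$ has weak equivalences as its components, so $Q$ is saturated. By Theorem~\ref{t:recognition}, $\E$ is an object of $\RP$, and the two projections are left Quillen.

By Theorem~\ref{t:MR} and Lemma~\ref{l:fat}(5), the componentwise trivial cofibrations and the componentwise core cofibrations of $\E$ are generated by compact ones. So they are exactly the trivial cofibrations and the core cofibrations of $\E$. By Lemma~\ref{l:compact}(3), a left adjoint from a combinatorial model category to $\E$ is therefore left Quillen if and only if its components are. Hence $\E$ is the pullback in $\RP$.

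We apply Theorem~\ref{t:approx}(2) to the functor $\E^{\cof}\to\M_\infty\times_{\N_\infty}\N'_\infty$. It preserves the initial object and pushouts along cofibrations. It inverts exactly the weak equivalences, as one checks on cofibrations. Let $(A,A')\in\E^{\cof}$, and consider a map from its image to an object $(c,c',e)$, where $e$ is an equivalence between the images of $c'$ and $c$ in $\N_\infty$.

Represent the two components by cofibrations $A\to T$ and $A'\to B$. Represent $e$ by a weak equivalence, under $gA'\cong pA$, from $gB$ to a fibrant replacement $R$ of $pT$. Factor $pT\sqcup_{pA}gB\to R$ as a cofibration to an object $U$ followed by a weak equivalence. Then $(gB,U)$ solves the image of the free problem $A\to T$. Lift it to a solution $(T',\widetilde U)$. The map $(A,A')\to(T',B)$ of $\E$ represents the given one, through the zigzag $T\to\widetilde U\leftarrow T'$. Hence $\E_\infty\simeq\M_\infty\times_{\N_\infty}\N'_\infty$.

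(3) By Theorem~\ref{t:A}, the localization of the category of fibrant objects of $\Pre$ is $\PrL_\kappa$. The increasing unions of these categories over $\kappa$ are $\RP$ and $\PrL$, and localization commutes with filtered colimits.
\end{proof}

\section{Examples}\label{s:examples}

\subsection{Fibrant replacement}

A combinatorial model category which is not right proper, such as the Joyal model structure, is a non-fibrant object of $\Pre$ for all large $\kappa$. Its fibrant replacement has the following form.

\begin{cor}
Every $\kappa$-combinatorial model category admits a fully faithful left Quillen equivalence to a right proper $\kappa$-combinatorial model category.
\end{cor}
\begin{proof}
The fibrant replacement given by the small object argument for $J$ is a relative $I$-cell complex. It is therefore split, and in particular fully faithful. The functor $\Ind_\kappa$ preserves fully faithful functors.
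\end{proof}

Right proper models can also be obtained from algebraically fibrant objects \cite{Nik}. The left adjoint in that construction is usually not full.

\subsection{A model category with four objects}

Let $\mathcal{L}$ be the lattice $\{0,y,t,z\}$ with $y\wedge t=0$ and $y\vee t=z$. We consider the following five model structures. Identities belong to every class and are not listed.
\begin{center}
\begin{tabular}{c|c|c|c|c}
 & lattice & weak equivalences & cofibrations & fibrations\\ \hline
$\M_0$ & $0<z$ & all & none & all\\
$\M_1$ & $0<y<z$ & all & $y\to z$ & all but $y\to z$\\
$\M_2$ & $0<t<z$ & $t\to z$ & $0\to t$ & all\\
$\M_3$ & $0<t<z$ & none & all & all\\
$\mathcal{L}$ & $\{0,y,t,z\}$ & $y\to z$ & all & all but $y\to z$
\end{tabular}
\end{center}
The axioms are checked by inspection. The first four are right proper. The last is not, since the pullback of $y\to z$ along $t\to z$ is $0\to t$. In the proof below, each functor between these lattices takes an element to the element of the same name, or takes $y$ to $z$ if the target has no element $y$. All the functors we use are left Quillen.

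\begin{proof}[Proof of Theorem~\ref{t:C}]
Suppose that there is such a model $(2,1)$-category. Let $F$ be the pushout in it of $\M_1\leftarrow\M_0\to\M_2$, and let $F\to\N$ be a trivial cofibration with $\N$ fibrant. Then $\N$ is a model category. The images of $y,z,t$ form a diagram $Y\to Z\leftarrow T$ in $\N$, where $Y\to Z$ is a trivial cofibration and $T$ is cofibrant. Let $X\to Y$ be a cofibrant replacement. There is then a morphism $T\to X$ in the homotopy category of $\N$.

The evident maps from $F$ to the fibrant objects $\mathcal{L}$ and $\M_2$ extend to left Quillen functors $\N\to\mathcal{L}$ and $\N\to\M_2$. Composing them with the functors to $\M_3$ gives two maps $f,g:\N\to\M_3$ which agree on $F$.

Choose a path object $\M_3\to\M'\to\M_3\times\M_3$. By the lifting axiom, $(f,g)$ factors through $\M'$. The object $\M'$ is fibrant, so it is a model category, and $\M_3\to\M'$ is a Quillen equivalence. The two projections $\M'\to\M_3$ therefore have isomorphic derived functors, and hence so do $f$ and $g$. As $\M_3$ is its own homotopy category, $fX=gX$.

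The image of $X$ in $\mathcal{L}$ lies below $y$, so $fX\in\{0,z\}$. The image of $X$ in $\M_2$ is cofibrant, so $gX\in\{0,t\}$. Hence $fX=0$. But the morphism $T\to X$ gives $t=fT\le fX$, a contradiction.
\end{proof}

\end{document}
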